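\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{\sc theorem}[section]
\newtheorem{dfn}[thm]{\sc definition}
\newtheorem{pro}[thm]{\sc proposition}
\newtheorem{lem}[thm]{\sc lemma}
\newtheorem{cor}[thm]{\sc corollary}
\newtheorem*{TA}{\sc theorem A}
\newtheorem*{TB}{\sc theorem B}
\newtheorem*{TC}{\sc theorem C}

\newcommand{\RR}{{\bf R}}
\newcommand{\Sp}{{\bf S}}
\newcommand{\DD}{{\bf D}}

\begin{document}

\title{Realizing pseudo-groups of dimension one on a prescribed manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a minimal, compactly generated pseudo-group of dimension $1$ having one-sided germs on both sides. It is the holonomy pseudo-group of a foliation on every closed orientable manifold of dimension at least $4$ which satisfies two necessary homotopical conditions. For example, the $5$-sphere has a smooth foliation whose transverse dynamics is exactly that of Thompson's group.
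\end{abstract}

\maketitle

A foliation of codimension $1$ on a closed manifold $M$ has a holonomy pseudo-group $G$, which records its transverse dynamics. Two classical existence problems arise, according as $G$ or $M$ is given.

When $G$ is given, one has A. Haefliger's realization problem. The pseudo-group must be compactly generated \cite{hae85,hae02}. G. Meigniez showed that this is not enough in general \cite{mei10}, but that it is enough when $G$ is taut, for instance minimal \cite{mei14}. His realization is a closed $3$-manifold built by surgeries, and its topology is not controlled.

When $M$ is given, W. Thurston proved that a foliation exists if and only if $\chi(M)=0$ \cite{thu76}. Meigniez proved that in dimension at least $4$ it can be chosen minimal \cite{mei17}. These constructions introduce new holonomy, taken in the full group of diffeomorphisms of the interval, and $G$ is not controlled.

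Here we prescribe $G$ and $M$ \emph{together}. There are two necessary conditions. The first is $\chi(M)=0$. For the second, a foliation realizing $G$ defines a \emph{$G$-structure} on $M$, hence a map from $M$ to Haefliger's classifying space $BG$. This map is onto on fundamental groups, since every loop of $G$ can be followed in $M$ along transversals and leaves.

These conditions are not always sufficient. In dimension $3$, no minimal pseudo-group is realized on the sphere, by Novikov's theorem \cite{nov65}. In higher dimensions, let $G$ be generated by an irrational rotation, so that $BG$ is homotopically a $2$-torus. Every realization of $G$ fibres over the circle \cite{tis70}. This excludes $T^5\#(\Sp^2\times\Sp^3)$, which satisfies both conditions. We shall see that all such obstructions disappear in dimension at least $4$ when $G$ has suitable one-sided germs.

\medbreak
Let us fix the conventions.

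Equivalence: a foliation \emph{realizes} $G$ if its holonomy pseudo-group is Haefliger-equivalent to $G$. For this notion and for compact generation, see \cite[\S1]{mei14}. The pseudo-group is \emph{minimal} if all its orbits are dense.

Differentiability: everything is of class $C^\infty$.

Orientation: pseudo-groups preserve the orientation, and closed manifolds are connected and orientable.

Flexibility: a germ of $G$ at a fixed point is \emph{one-sided} if it is the identity on exactly one side of that point. We call $G$ \emph{flexible} if it has a one-sided germ which is the identity on the right, and also one which is the identity on the left. This holds as soon as $G$ contains a nontrivial diffeomorphism of an open interval with compact support.

\begin{TA}
Let $G$ be a minimal, flexible, compactly generated pseudo-group of dimension $1$. Let $M$ be a closed manifold of dimension $n\ge4$ with $\chi(M)=0$. Then every $G$-structure on $M$ which induces an epimorphism $\pi_1M\to\pi_1BG$ is homotopic to a foliation realizing $G$.
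\end{TA}

\begin{cor}
A closed manifold of dimension at least $4$ carries a foliation realizing such a $G$ if and only if its Euler characteristic vanishes and it admits a map to $BG$ which is onto on fundamental groups. If $BG$ is simply connected, the Euler characteristic is the only obstruction.
\end{cor}

The proof starts, as in \cite{mei14}, from a foliation with Morse singularities. In that paper a pair of singularities is removed by a surgery, which changes the manifold and applies only to the indices $1$ and $n-1$. Here, singularities of all indices are removed by homotopies. We first implant in $M$ a fixed nonsingular piece, the \emph{core}, which carries generators of $G$ and two \emph{seeds}. A seed is a loop in a leaf, with one-sided holonomy, which bounds a disc once it is pushed to the side where its holonomy is trivial. Two singular points of consecutive indices are merged into a singular circle parallel to a seed. This circle is then pushed to the other side. There it becomes transverse to the leaves, and it is no longer singular. No diffeomorphism outside $G$ is ever used.

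The merging is a variant of D. Asimov's lemma on round handles \cite{asi75}. Regularizing a singular circle by holonomy is the idea behind the Reeb component. Morse theory was used to regularize closed $1$-forms by F. Latour \cite{lat94}, and Haefliger structures in dimension $3$ by F. Laudenbach and Meigniez \cite{lau12}. The Levitt loops of lemma \ref{levitt} are those of \cite{mei14}. The seeds play a part similar to that of the overtwisted disc in contact topology \cite{eli89}.

\medbreak
For groups acting on the circle, one gets a complete answer on simply connected manifolds.

\begin{TB}
Let $\Gamma$ be a finitely generated group of diffeomorphisms of the circle, with dense orbits. Let $G$ be the pseudo-group that it generates, and let $\tilde\Gamma$ be the group of all lifts of its elements to the line. The following are equivalent.
\begin{enumerate}
\item $G$ is realized on some closed simply connected manifold.
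\item $G$ is realized on every closed manifold of dimension at least $4$ whose Euler characteristic vanishes.
\item $\tilde\Gamma$ is generated by those of its elements which are the identity on some interval.
\end{enumerate}
\end{TB}

These properties hold for Thompson's circle group, smoothed as in \cite{ghy87}. Moreover, every finitely generated group of diffeomorphisms of the circle is contained in one for which they hold (paragraph \ref{examples}).

In \cite{mei14}, a pseudo-group is called \emph{universally realizable} if its classifying space is an inductive limit of compact foliated manifolds realizing it, and it is asked whether the taut ones have this property. We get a positive answer in the minimal flexible case.

\begin{TC}
Let $G$ be as in theorem A. There are closed foliated manifolds $M_1\subset M_2\subset\cdots$, all realizing $G$, each transverse to the foliation of the next and inheriting its foliation from it, whose union is weakly equivalent to $BG$ through its classifying map.
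\end{TC}

Some questions are left open. By Haefliger's argument \cite{hae58}, a minimal pseudo-group with $\pi_1BG=1$ has one-sided germs. We do not know whether theorem A holds when they all lie on the same side. We do not know what happens when $G$ is taut but not minimal. Finally, we make no attempt to prescribe the homotopy class of the tangent hyperplane field, as is done in \cite{thu76,mei17}.

\section{Preliminaries on pseudo-groups and Morse structures}

Paragraph \ref{structures} recalls Haefliger's formalism. Paragraphs \ref{blocks} and \ref{round} contain the Morse theory that we need. We write $\DD^k$ for the compact unit ball, and we always assume $n\ge4$.

\subsection{Generators and $G$-structures}\label{structures}
Let $G$ be minimal and compactly generated. Some element of $G$ moves a point to the right inside an interval. Gluing the ends of the intervening segment by this element gives a circle $T$ which meets every orbit. So we may assume that $G$ acts on $T$. By compact generation \cite[\S1.3]{mei14}, there are finitely many \emph{generators} $g_i\in G$, and compact intervals $I_i\subset Dom(g_i)$, such that the restrictions of the $g_i$ to the interiors of the $I_i$ generate $G$. A \emph{word} is a composite of these restrictions and of their inverses. Every germ of $G$ is the germ of a word.

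A \emph{$G$-structure} on $M$ is a maximal family of smooth maps $f_\alpha:U_\alpha\to T$, whose domains are open and cover $M$, together with a continuous cocycle $(\gamma_{\alpha\beta})$ of germs of $G$ such that $f_\alpha=\gamma_{\alpha\beta}f_\beta$. The $f_\alpha$ are the \emph{distinguished functions}; they need not be submersions. Such structures pull back under smooth maps. Two of them are \emph{homotopic} if they are the ends of a structure on $M\times[0,1]$. The homotopy classes correspond to the homotopy classes of maps $M\to BG$ \cite{hae71}. A homotopy given on a compact submanifold extends to $M$.

A point is \emph{regular} if the distinguished functions are submersions there. On the set of regular points the structure is a foliation, whose holonomy germs belong to $G$. A \emph{leaf} always means a leaf of this foliation. A distinguished function can be continued along any path in a leaf.

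After a small homotopy, every structure is \emph{Morse}: its singular points are nondegenerate. If $M$ is closed and $c_k$ is the number of singular points of index $k$, the Poincar\'e--Hopf theorem gives
\begin{equation}\label{euler}
\sum_k(-1)^kc_k=\chi(M).
\end{equation}
A \emph{centre} is a singular point of index $0$ or $n$. Reversing the orientation of $T$ exchanges the indices $k$ and $n-k$, and turns every statement into its \emph{mirror}.

\subsection{Blocks}\label{blocks}
A \emph{block} is a compact $n$-dimensional submanifold with corners $W\subset M$, with a distinguished function $f:W\to[\alpha,\beta]\subset T$ which is regular near $\partial W$. Its boundary must be the union of the \emph{floor} $f^{-1}(\alpha)$, the \emph{ceiling} $f^{-1}(\beta)$, and a nonempty \emph{side} $\Sigma\times[\alpha,\beta]$, on which $f$ is the second projection. Using a gradient tangent to the side, we view $W$ as obtained by attaching handles to its floor. Changing $f$ in the interior of $W$, with values in $[\alpha,\beta]$, does not change the homotopy class of the structure.

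A singular point of index $k$, with $1\le k\le n-1$, has arbitrarily small \emph{handle blocks}. Their floor is $\Sp^{k-1}\times\DD^{n-k}$, and $\Sigma=\Sp^{k-1}\times\Sp^{n-k-1}$. Both are connected if $2\le k\le n-2$.

\begin{dfn}
A singular point of index $k$ is \emph{initial} if it is the only singular point of a block whose floor is a disc, the handle being \emph{trivial}, that is, attached along a round $(k-1)$-sphere with its standard framing. The mirror notion is \emph{terminal}.
\end{dfn}

We use two standard changes of $f$ in the interior of a block \cite{mil65}. First, if the attaching spheres are disjoint in the floor, the critical values can be moved to any levels in $(\alpha,\beta)$. Second, in a product block $\DD^{n-1}\times[\alpha,\beta]$ one can perform a \emph{birth} of two singular points of indices $k$ and $k+1$, for $1\le k\le n-2$. The first is initial and the second is terminal, with disjoint blocks.

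We also allow \emph{singular circles} of index $k$. Such a circle has a \emph{round block} $\Sp^1\times X$, where $X$ is a handle block of dimension $n-1$ and index $k$, the function being constant along $\Sp^1$. Its floor is $\Sp^1\times\Sp^{k-1}\times\DD^{n-k-1}$.

\begin{dfn}\label{harmless}
A change of the structure, supported in the interior of a compact set $W$, is \emph{harmless} if:
\begin{itemize}
\item[(a)] two regular points outside $Int(W)$ which were on the same leaf are still on the same leaf;
\item[(b)] every new leaf has a point outside $Int(W)$.
\end{itemize}
\end{dfn}

So, if every leaf meets a set $E$ disjoint from $W$, this remains true after the change.

\begin{lem}\label{harmless_lem}
Changing $f$ into $f'$ in the interior of a block is harmless in the following cases.
\begin{enumerate}
\item The floor and the side are connected. Either $f'$ is Morse with all its indices in $[1,n-2]$, or its singular set is a circle whose index is in $[1,n-3]$.
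\item The block is a handle block of index $1$, and the critical value is lowered.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Going upwards, the levels of $f'$ change by surgeries along nonempty submanifolds of codimension at least $2$. So the regular part of each level is connected, and it meets the side. This gives (b). For (a), a leafwise path crossing the block can be replaced by a path in the side.

(2) Above the critical value, the levels are connected. At and below this value, their regular parts have two components, each meeting one component of the side. Both properties follow.
\end{proof}

By (1) or its mirror, every birth is harmless.

\subsection{Merging two singular points}\label{round}
The next lemma is a form of Asimov's fundamental lemma \cite{asi75}. We need to know where the round handle is attached, so we give the proof.

\begin{lem}\label{round_lem}
Let $1\le k\le n-3$. Let $W$ be a block with connected floor $V$ and two singular points. Assume that they give a $(k+1)$-handle attached along a sphere $\sigma\subset V$, and a trivial $k$-handle attached in a disc disjoint from $\sigma$. Let $H\subset Int(V)$ be an embedded half-disc, which meets $\sigma$ exactly along its diameter and is normal to $\sigma$ there. Let $c$ be the remaining arc of $\partial H$.

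Then $f$ can be changed in $Int(W)$ into a function whose singular set is a circle of index $k$. This circle has a round block whose floor $P\subset V$ lies in any prescribed neighborhood of $\sigma\cup c$. The factor $\Sp^1$ of $P$ runs once along $c$, and the factor $\Sp^{k-1}$ is a small sphere beside $c$.
\end{lem}

\begin{proof}
Choose coordinates $\RR^{k+1}\times\RR^{n-k-2}$ near $H$ in which $\sigma$ is the horizontal hyperplane of $\RR^{k+1}\times0$, and $H$ is a round half-disc standing on it inside $\RR^{k+1}\times0$. After a homotopy, the framing of $\sigma$ is the constant one in these coordinates.

Modify $\sigma$ inside $\RR^{k+1}$ by adding a thin tube along $c$. We get a hypersurface $\sigma'\cong\Sp^1\times\Sp^{k-1}$, where $m=*\times\Sp^{k-1}$ is a meridian of the tube. (For $k=1$ it consists of two circles, which we orient in the same direction along $c$.) Frame $\sigma'$ by its normal in $\RR^{k+1}$ and by $\RR^{n-k-2}$. Let $W'$ be obtained from $V\times[0,1]$ by attaching a round handle along $\sigma'$. It is enough to show that $W'$ is diffeomorphic to $W$, relative to the floor and to the side.

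Cut the factor $\Sp^1$ into two arcs. The round handle splits into a trivial $k$-handle attached along $m$, and a $(k+1)$-handle. The latter is attached along the sphere $\sigma''$ obtained from $\sigma'$ by replacing a neighborhood of $m$ with two parallel copies of the core of the former. This sphere is a hypersurface in the manifold $R$ obtained from $\RR^{k+1}$ by surgery on $m$.

Let $\sigma_+$ be a copy of $\sigma$ pushed upwards in $\RR^{k+1}$, so as to pass above the tube. In $\RR^{k+1}$, the region between $\sigma_+$ and $\sigma'$ is a collar of $\sigma_+$ with one $(k-1)$-handle attached. The cocore of this handle is the $2$-disc under the tube. In $R$, the region between $\sigma_+$ and $\sigma''$ is the same, with in addition a $k$-handle attached along $m$. Since $m$ meets the boundary of the cocore once, the two handles cancel.

So $\sigma''$ is isotopic to $\sigma_+$ in $R$. The isotopy respects the framings, which are the normal in $R$ together with $\RR^{n-k-2}$. Thus $W'$ consists of a $(k+1)$-handle along $\sigma_+$, which is isotopic to $\sigma$, and of a trivial $k$-handle in a disc disjoint from $\sigma_+$. The position of this disc is irrelevant, because $V\setminus\sigma_+$ is connected.
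\end{proof}

\section{Proof of theorem A}

\subsection{The core}\label{core}
We are given $G$, $M$ and a $G$-structure as in theorem A. Let $a\in G$ fix a point $t_0\in T$, and be the identity on the right of $t_0$ but not on the left. We add $a$ to the generators, with an interval containing $t_0$ in its interior.

\begin{lem}\label{compress}
If $t_1>t_0$ is close enough to $t_0$, then for every nonempty open $I\subset T$ there is a word defined on the whole of $J=[t_0,t_1]$ which sends $J$ into $I$.
\end{lem}

\begin{proof}
Choose $s<t_0$ close to $t_0$ with $a(s)\ne s$, and let $d\le t_0$ be the first fixed point of $a$ after $s$. For a suitable sign, the words $a^{\pm j}$ are defined on $[s,d]$ and shrink it to $d$ as $j\to+\infty$. By minimality, some word $w_1$ sends $t_0$ into $(s,d)$. It also sends $J$ into $(s,d)$ if $t_1$ is close to $t_0$. Given $I$, some word $w_2$ sends $d$ into $I$. Then $w_2a^{\pm j}w_1$ works for large $j$.
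\end{proof}

Fix such a $t_1$, small enough that the generator $a$ is the identity on $J$ and near $t_1$. By flexibility we also have mirror data $a'$, $J'$, and we add $a'$ to the generators.

We build a compact $3$-manifold $Z$ with a regular $G$-structure. Start from $T\times\DD^2$, with the projection as distinguished function, and identify $T$ with $T\times0$. For each generator $g_i$, attach a $1$-handle $[0,1]\times I_i\times[-1,1]$ by
$$(0,t,x)\mapsto(t,p_i(x)),\qquad(1,t,x)\mapsto(g_i(t),q_i(x)).$$
Here the $p_i$ and $q_i$ parametrize pairwise disjoint arcs of $\partial\DD^2$, oriented so that the result is orientable. The handle is foliated by the levels of $t$. For the generator $a$ we take the two arcs consecutive. Then, at each level $t$ near $t_1$, the handle of $a$ and the disc $t\times\DD^2$ surround a hole. We fill these holes with discs, for $t$ in a short interval around $t_1$. This adds a $2$-handle which cancels the $1$-handle of $a$. We do the same for $a'$.

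The resulting manifold $Z$, the \emph{core}, is an orientable handlebody. Its structure extends to a slightly larger open manifold $Z^+$. It has the following properties.

\begin{itemize}
\item[(Z1)] Every point of $Z$ is joined to $T$ by a leafwise path in $Z$. Every point of $T$ is joined to $Z^+\setminus Z$ by a leafwise path in $Z^+$.
\item[(Z2)] If a word $w$ is defined on a compact interval $K$, there is a smooth map $\Phi:[0,1]\times K\to Z$, leafwise on each $[0,1]\times t$ and a transverse embedding on each $s\times K$, such that $\Phi(0,t)=w(t)$ and $\Phi(1,t)=t$.
\item[(Z3)] For $t\in J$, one has a loop $\ell_t$ in the leaf through $t$, running once over the handle of $a$. These loops form an embedded cylinder $C$ containing $J$. The holonomy of $\ell_{t_0}$ is the germ of $a^{\pm1}$. The loop $\ell_{t_1}$ bounds an embedded leafwise disc $\Delta$, which meets $C$ only along $\ell_{t_1}$.
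\end{itemize}
We call $C\cup\Delta$ the \emph{seed}. There is also a mirror seed.

The manifold $N=Z\times\DD^{n-3}$ is an orientable thickening of a graph. We give it the structure pulled back from $Z$. Since $\pi_1N$ is free and $\pi_1M\to\pi_1BG$ is onto, the homomorphism $\pi_1N\to\pi_1BG$ lifts to $\pi_1M$. The lift is induced by an embedding of $N$ into $M$. The two structures on $N$ are homotopic, because $N$ has the homotopy type of a graph.

So, after a homotopy, the structure of $M$ is Morse and \emph{contains the core}. This means that $Z=Z\times0$ has a neighborhood $Z^+\times\DD^{n-3}$ on which the structure is pulled back from $Z^+$. From now on, all blocks and the supports of all changes will be disjoint from $Z$. We shrink the product neighborhood whenever needed. We fix a unit vector $e\in\RR^{n-3}$.

A regular point, or its leaf, is \emph{linked} if this leaf meets $Z$. The linked points form an open set.

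\begin{lem}\label{paths}
Let $x\ne x'$ be linked points outside $Z$. Let $f$, $f'$ be germs of distinguished functions at $x$, $x'$ with $f(x)=f'(x')$. Then there is an embedded leafwise arc from $x$ to $x'$, disjoint from $Z$, along which $f$ continues into $f'$.

Its interior can be chosen to miss finitely many given transverse arcs. It can also be chosen to miss finitely many given disjoint blocks with connected sides, which contain neither $x$ nor $x'$.
\end{lem}

\begin{proof}
By (Z1), $x$ and $x'$ are joined to $T$ by leafwise paths. Along them, $f$ and $f'$ continue into functions whose restrictions to $T$ are germs $\gamma$, $\gamma'$ of $G$. The germ $\gamma'^{-1}\gamma$ is that of a word. So (Z2) joins the two paths into a path along which $f$ continues into $f'$.

If $n\ge5$, general position in the leaf pushes this path off $Z$. If $n=4$, we may assume that it crosses $Z$ at finitely many points. By (Z1), each crossing can be pushed along a leaf of $Z^+$ until it leaves $Z$.

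A segment of the path which crosses one of the given blocks has both ends on the side, at the same level. We replace it by a path running just outside the side. None of these operations changes the continuation of $f$. Finally, the leaves have dimension at least $3$, so a generic perturbation makes the path embedded and moves it off the transverse arcs.
\end{proof}

\subsection{Linking all the leaves}

\begin{pro}\label{linking}
After a homotopy supported outside $Z$, the structure is Morse and every leaf is linked.
\end{pro}

\begin{proof}
By compactness, there are finitely many disjoint transverse arcs $A_j$ outside $Z$ such that every leaf is linked or meets the interior of some $A_j$. Each arc lies in the domain of a distinguished function. Near a singular point which is not a centre, it is enough to cover the leaves meeting the side of a handle block. Near each centre we use one radius, and we allow that arc to end at the centre.

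The set of regular points is connected, and the saturations of the open arcs are open. So we can number the arcs in such a way that each one meets a leaf which also meets $Z$ or an earlier arc. We shall make the arcs linked one after the other, by harmless changes. Their supports will miss the arcs, except for a short end of an arc at a centre, which will then be linked. This will prove the proposition.

When its turn comes, $A_j$ has a linked point $x$. By mirror symmetry, it is enough to treat the part of $A_j$ below $x$.

Assume first that this part does not end at a centre. Let $B$ be a parallel copy of it, prolonged a little downwards, whose top $y$ is on the leaf of $x$. Let $f$ be a distinguished function near $B$. Let $B'$ be the arc $f(B)\times\{\epsilon e\}$, parallel to $T$ in the product neighborhood of $Z$, with top $y'$. Its points are linked. By lemma \ref{paths}, there is a leafwise arc from $y$ to $y'$, otherwise disjoint from all these arcs, along which $f$ continues into the projection to $T$.

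In a thin product block around this leafwise arc, perform a birth of indices $1$ and $2$. Arrange that the attaching $0$-sphere of the point $p$ of index $1$ consists of one point of $B$ and one point of $B'$. A handle block of $p$ can then be prolonged downwards along $B$ and $B'$, and $f$ is distinguished on it. In this long block, lower $p$ below all the levels of $A_j$. Both changes are harmless, by lemma \ref{harmless_lem}.

Above $p$, the levels of the long block are now connected. They contain linked points near $B'$, and points near $B$ which lie on the leaves through $A_j$. The points of $A_j$ close to $x$ were already linked. So the part of $A_j$ below $x$ is linked.

If this part ends at a centre, take for $B$ another radius, and prolong $B'$ a little below the level of the centre. Choose a small ball around the centre, foliated by spheres, which meets no other $A_i$ and no earlier support. Proceed as above, and lower $p$ to a level inside this ball. Consider the levels between one just below the centre and one just above $p$. At these levels, the ball, the handle block of $p$ and the tube around $B'$ form a block whose floor is a disc. It has a $0$-handle and a $1$-handle which cancel, so it is a product. In it, replace $f$ by a function without critical point. This is harmless by lemma \ref{harmless_lem}, and the new levels are linked.
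\end{proof}

We call \emph{connected} a Morse structure which contains the core and whose leaves are all linked. A harmless change supported outside $Z$ keeps all the leaves linked.

\begin{lem}\label{levitt}
A connected structure has no centre. Its singular points of index $1$ are initial, and those of index $n-1$ are terminal.
\end{lem}

\begin{proof}
The small spheres around a centre are not linked. Let $p$ have index $1$, and let $f$ be a distinguished function near $p$. Apply lemma \ref{paths} to two points on the two nappes of the singular cone, with $f'=f$. Prolong the arc to $p$ along the cone. We get a loop through $p$, which we may assume embedded, and along which $f$ continues into itself. This is a Levitt loop.

A small handle block of $p$, together with a thin foliated neighborhood of the rest of the loop, is a block. Its floor is made of two discs joined by a band, so it is a disc. The handle is trivial because $M$ is orientable. The last assertion is the mirror of this one.
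\end{proof}

\subsection{Cancelling a pair}
The following proposition is the heart of the proof.

\begin{pro}\label{cancel}
In a connected structure, let $u$ be an initial singular point of index $k$, with block $B_u$, and let $v$ be any singular point of index $k+1$. Assume that $1\le k\le n-3$. Then $u$ and $v$ can be removed by a homotopy which creates no singular point and leaves the structure connected.

Moreover, the homotopy can be supported outside any given block which has a connected side and is disjoint from $B_u$ and from $v$.
\end{pro}

\begin{proof}
All the leafwise arcs below are given by lemma \ref{paths}. We choose them outside $Z$ and outside the blocks involved, including the one in the last assertion. The changes are made in thin neighborhoods of these arcs, of $B_u$, of $v$, and of sets close to $Z$. So the last assertion will be clear.

\smallbreak
\emph{First step: a common block.} Let $B_v$ be a small handle block of $v$. Its floor and side are connected, since $2\le k+1\le n-2$. By minimality, some element of $G$ sends an interior level of $B_v$ to an interior level of $B_u$. So there is a leafwise arc joining the sides of the two blocks at these levels.

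Thicken it into a foliated tube, over a short interval of levels. Move the critical values of $u$ and $v$ into this interval, each inside its own block. This is harmless by lemma \ref{harmless_lem}. Over the short interval, the two blocks and the tube form a block $(W_1,f)$. Its floor $V_1$ and its side are connected. In $V_1$, the handle of $v$ is attached along a sphere $\sigma$, and the handle of $u$ is trivial and attached in a disc disjoint from $\sigma$.

\smallbreak
\emph{Second step: a strip to the seed.} Take a point $x$ on the side of $W_1$, at an interior level. Join it by a leafwise arc to the point $(f(x),\epsilon e)$ close to $T$, so that $f$ continues into the projection to $T$. Prolong the arc along the ray towards $Z$, and decrease $\epsilon$. We may thus assume that the product neighborhood of $Z$ of radius $\epsilon$ misses the blocks, and meets the arc only at its end.

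For a short interval $I$ around $f(x)$, the arc thickens into an embedded strip, made of one leafwise arc at each level of $I$. The strip goes from the side of $W_1$ to $I\times\{\epsilon e\}$.

By lemma \ref{compress}, a word $w$ sends a compact neighborhood $K$ of $J$ into $I$. Keep only the part of the strip over $w(K)$. Prolong it by
$$(s,t)\longmapsto\bigl(\Phi(s,t),(1-s/2)\,\epsilon e\bigr),\qquad(s,t)\in[0,1]\times K,$$
where $\Phi$ is given by (Z2), and round the corner. The prolonged strip is embedded, because the second coordinate determines $s$. It ends on the parallel copy $(C\cup\Delta)\times\{\epsilon e/2\}$ of the seed, and meets this copy nowhere else. Both are disjoint from $Z$. From now on $C$, $\Delta$ and $\ell_t$ denote the parallel copies, and we measure the levels of $W_1$ by $w^{-1}\circ f$.

Choose $\eta>0$ so small that $\Delta$ has a foliated product neighborhood over the levels $[t_1,t_1+\eta]$. Move the two critical values of $W_1$ into $(t_1,t_1+\eta)$. This is again harmless. Adding to $W_1$ thin neighborhoods of the strip, of $C$ and of $\Delta$, we get the following two sets.
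\begin{itemize}
\item A product $V'\times[t_0,t_1]$, foliated by its slices. Here $V'$ is the boundary connected sum of $V_1$ with a neighborhood of the loop $\ell_{t_1}$. The holonomy of the slice $V'\times t_0$ is trivial on $V_1$, and is $a^{\pm1}$ along $\ell_{t_0}$.
\item A block $W$ over $[t_1,t_1+\eta]$, containing $u$ and $v$. Its floor $V$ is the union of $V'\times t_1$ and of a neighborhood of $\Delta$. So $V$ is obtained from $V_1$ by adding a disc along the boundary, and the floor and the side of $W$ are connected.
\end{itemize}
These two sets meet only along $V'\times t_1$.

\smallbreak
\emph{Third step: a singular circle.} Join $\sigma$ to $\partial\Delta$ by a thin band in $V'$. With $\Delta$, this band forms a half-disc $H\subset V$, whose free arc $c$ lies in $V'$ and runs once around the seed. Apply lemma \ref{round_lem}. By a harmless change in $W$, the points $u$ and $v$ are replaced by a singular circle of index $k$. It has a round block whose floor
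$$P=\Sp^1\times\Sp^{k-1}\times\DD^{n-k-1}$$
is contained in $V'$. Prolong this block downwards by $P\times[t_0,t_1]$.

The slice $P\times t_0$ is a compact piece of leaf. Its holonomy factors through the projection $\theta$ to $\Sp^1$, and is generated by the germ of $a^{\pm1}$. Near a compact piece of leaf, a foliation is the suspension of its holonomy \cite[\S2.3]{can00}. So the block can be prolonged a little further, down to $t_0-\delta$.

We get an embedded $\Sp^1\times X$, where $(X,Q)$ is a handle block of dimension $n-1$ and index $k$. On it, the structure is the pullback under
$$(\theta,Q):\Sp^1\times X\longrightarrow Y=\Sp^1\times[t_0-\delta,t_1+\eta]$$
of a regular structure on the annulus $Y$. The leaves of $Y$ are transverse to the vertical segments. For $t\ge t_0$ they are the circles $\Sp^1\times t$, and the holonomy of $\Sp^1\times t_0$ is $a^{\pm1}$.

\smallbreak
\emph{Fourth step: the circle disappears.} The germ $a$ moves points arbitrarily close to $t_0$ on the left. So $Y$ contains, below $t_0$, a closed transversal which is a graph over $\Sp^1$. We may choose the vertical coordinate below $t_0$ so that this transversal is a circle $\Sp^1\times t'$.

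In the block $X$, lower the critical value of $Q$ to $t'$. Call $Q'$ the new function, and replace the structure on $\Sp^1\times X$ by the pullback under $(\theta,Q')$. Linear interpolation between $Q$ and $Q'$ gives a homotopy relative to the boundary.

The new structure is regular on $\Sp^1\times X$. Indeed, $(\theta,Q')$ is a submersion outside the circle $\Sp^1\times\{\text{critical point}\}$, and it maps this circle diffeomorphically onto a transversal of $Y$.

It remains to check that this change is harmless. The fibres of $(\theta,Q)$ and of $(\theta,Q')$ are tangent to the old and to the new leaves respectively. Each component of the regular part of a fibre meets the side of $\Sp^1\times X$. No new leaf is contained in the former singular circle. This gives property (b).

For property (a), consider an old leafwise path crossing $\Sp^1\times X$. After moving its ends inside fibres, we may assume that they lie on the side. The path projects into a leaf $\lambda$ of $Y$. In each component of the side, the preimage of $\lambda$ is connected. So the ends are still on the same leaf if they are in the same component of the side. Otherwise $k=1$, and $\lambda$ is a circle above the old critical value. The new fibres over such a circle are connected, and the same conclusion holds.
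\end{proof}

The mirror statement, which uses the mirror seed, cancels a terminal point of index $k+1$ with any point of index $k$, for $2\le k\le n-2$.

\begin{cor}\label{pair}
In a connected structure, any two singular points of indices $k$ and $k+1$, with $2\le k\le n-3$, can be removed in the same way.
\end{cor}

\begin{proof}
Perform a birth of an initial point $u$ of index $k$ and a terminal point $u'$ of index $k+1$. Cancel $u$ with the given point of index $k+1$, outside the block of $u'$. Then $u'$ is still terminal. Cancel it with the given point of index $k$.
\end{proof}

\subsection{End of the proof}\label{end}
By paragraph \ref{core} and proposition \ref{linking}, we may assume that the structure is connected. It remains so after every birth and every cancellation, so lemma \ref{levitt} applies at each stage.

If $n=4$, formula \eqref{euler} reads $c_2=c_1+c_3$. We cancel each point of index $1$ with a point of index $2$, by proposition \ref{cancel}. We cancel each point of index $3$ with a point of index $2$, by the mirror statement. No singular point is left.

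Now let $n\ge5$. For each point of index $1$, perform a birth of indices $2$ and $3$, and cancel the given point with the new point of index $2$. In the mirror way, trade each point of index $n-1$ for a point of index $n-3$. All indices now lie in $[2,n-2]$. For each point of index $j\ge4$, perform a birth of indices $j-2$ and $j-1$, and cancel the given point with the new point of index $j-1$, by corollary \ref{pair}. After finitely many such steps, only the indices $2$ and $3$ are left. By \eqref{euler}, they occur in equal numbers, and corollary \ref{pair} removes them all.

We have obtained a foliation in the given homotopy class. It contains the core, and every leaf meets $T$. Its holonomy pseudo-group on $T$ is contained in $G$, because the foliation is a $G$-structure inducing the given chart on $T$. It contains the generators, by (Z2). So it is equal to $G$, and theorem A is proved. \qed

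\medbreak
\emph{A relative version.} Let $M_0\subset M$ be a closed submanifold of codimension at least $2$, near which the given structure is a foliation transverse to $M_0$. Then the homotopy can be taken stationary near $M_0$. Indeed, by general position, the graph that $N$ thickens, the arcs $A_j$ and all the leafwise arcs can be chosen to miss $M_0$. After the initial Morse perturbation, every change is made close to these sets, to $Z$, or to the singular points.

\section{Proof of theorems B and C}

\subsection{Groups of diffeomorphisms of the circle}\label{examples}

\begin{proof}[Proof of theorem B]
The pseudo-group $G$ is minimal and compactly generated. It is equivalent to the pseudo-group generated by $\tilde\Gamma$ on $\RR$. Let $\Gamma_0$ be the normal subgroup of $\tilde\Gamma$ generated by the elements which are the identity on some interval. We claim that $\pi_1BG\cong\tilde\Gamma/\Gamma_0$.

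A loop of $G$ is a finite sequence of paths in $\RR$, connected by germs of elements of $\tilde\Gamma$. A germ determines the element modulo $\Gamma_0$. So the product of these elements defines a homomorphism $\pi_1BG\to\tilde\Gamma/\Gamma_0$. Conversely, each $\gamma\in\tilde\Gamma$ defines a loop, made of a path from $t$ to $\gamma(t)$ and of the germ of $\gamma^{-1}$. Every loop of $G$ is homotopic to one of this form, since $\RR$ is contractible and the elements of $\tilde\Gamma$ are globally defined. If $\gamma$ is the identity on an interval, moving $t$ into that interval shows that its loop is trivial. The claim follows.

If (1) holds, then $\pi_1BG$ is a quotient of the trivial group, whence (3).

Assume (3). Some nontrivial element of $\tilde\Gamma$ is the identity on an interval. It commutes with the unit translation, so a maximal such interval is bounded. The germs at its two ends show that $G$ is flexible. Theorem A, applied to a constant structure, gives (2).

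Finally, (2) implies (1) by taking the $5$-sphere.
\end{proof}

Example 1. Let $\Gamma$ be Thompson's group of dyadic piecewise linear homeomorphisms of $\RR/{\bf Z}$. It is finitely generated, simple and minimal, and it is topologically conjugate to a group of smooth diffeomorphisms \cite{ghy87}. Property (3) is invariant under such a conjugation. By simplicity, $\Gamma_0$ projects onto $\Gamma$. Choose $g\in\tilde\Gamma$ which is the identity near the integers, and coincides on $[7/16,1/2]$ with the translation $\tau$ by $1/8$. Then $g$ and $g^{-1}\tau$ belong to $\Gamma_0$, and so does the unit translation $\tau^8$. Hence $\Gamma_0=\tilde\Gamma$. So the dynamics of this group is realized on every closed manifold of odd dimension at least $5$.

\smallbreak
Example 2. Take any finitely generated group of diffeomorphisms of the circle. Consider lifts of its generators, an irrational translation, and the unit translation. Each of these is a product of lifts of circle diffeomorphisms, every factor being the identity on some interval. The projections of all these factors generate a minimal group which contains the given one and satisfies (3).

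\subsection{Universal realization}

\begin{proof}[Proof of theorem C]
The space $BG$ is the realization of a simplicial space whose terms are $1$-manifolds, maybe not Hausdorff, with countable bases. So it is weakly equivalent to a countable connected simplicial complex $X$. Write $X$ as an increasing union of finite connected subcomplexes $X_i$. The group $\pi_1X$ is finitely generated, being a quotient of $\pi_1Z$. So we may assume that $\pi_1X_1\to\pi_1X$ is onto.

Start from $M_0=\emptyset$. Suppose that $M_i$ has been built, with a map $p_i:M_i\to X$ classifying its foliation. Let $K_i$ be a finite connected subcomplex containing $X_{i+1}$ and $p_i(M_i)$. Let $M_{i+1}$ be the boundary of a smooth regular neighborhood of $K_i$ in a Euclidean space of large even dimension. It is a closed manifold of odd dimension, so $\chi(M_{i+1})=0$. The retraction $p_{i+1}:M_{i+1}\to K_i$ is as highly connected as we wish. We take its connectivity larger than $i$, than $1$, and than $\dim M_i$.

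Then $p_i$ lifts up to homotopy to an embedding $M_i\subset M_{i+1}$ of codimension at least $2$. After a homotopy, $p_{i+1}$ extends $p_i$. The structure classified by $p_{i+1}$ is homotopic to one which, near $M_i$, is pulled back from the foliation of $M_i$ by a tubular projection. The relative version of theorem A (paragraph \ref{end}) turns it into a foliation of $M_{i+1}$ realizing $G$, without changing it near $M_i$.

Every sphere in $X$ and every null-homotopy lies in $K_i$ for large $i$, and the connectivity of $M_{i+1}\to K_i$ tends to infinity. So the map $\bigcup_iM_i\to X$ is a weak homotopy equivalence.
\end{proof}

\end{document}
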